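# A linear-algebra proof that Noether's problem implies its noncommutative analogue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futorny and Schwarz proved that if a finite group $G$ acts linearly on $\mathbb A^n$ over a field of characteristic zero and $\mathbb A^n/G$ is rational, then the $G$-invariants of the $n$-th Weyl skew field form an $n$-th Weyl skew field. We give a short proof that takes place inside the skew field. It consists of two dimension counts and one averaging, and it gives the isomorphism explicitly. The only ring theory it needs is that the Weyl algebra is simple and has a skew field of fractions.

## 1. Introduction

Let $k$ be a field of characteristic zero. The Weyl algebra $A=A_n(k)$ has generators $x_1,\dots,x_n,\partial_1,\dots,\partial_n$ and relations
$$[x_i,x_j]=[\partial_i,\partial_j]=0,\qquad [\partial_i,x_j]=\delta_{ij}.$$
Let $F$ be its skew field of fractions. It contains the field $L=k(x_1,\dots,x_n)$. A linear action of a group on the span of the $x_i$, together with the dual action on the span of the $\partial_i$, gives an action on $A$ and on $F$.

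**Theorem 1** (Futorny–Schwarz [FS, Theorem 1.1]). *Let a finite group $G$ act linearly. If $\mathbb A^n/G$ is rational, that is, if $L^G$ is purely transcendental over $k$, then $F^G\cong F$ as $k$-algebras.*

### Previous work

Alev and Dumas [AD] asked when $F^G\cong F$. They proved it for $n\le2$ and for direct sums of one-dimensional representations. The symmetric groups were treated in [FMO], and the complex reflection groups in [EFOS]. Tikaradze [T] showed that it fails for some groups.

I know of two routes to Theorem 1 in the literature.

1. **Filtered rings** [FS, §4]. One localizes $A^G$ at the nonzero invariant polynomials and embeds the result in the ring $\mathcal D(L^G)$ of differential operators on $L^G$. Surjectivity comes from a criterion of Levasseur and Stafford [LS, Lemma 8], which involves the Krull dimension of an associated graded ring.

2. **Free actions** ([FS, §5] for $k=\mathbb C$, and [S] for algebraically closed $k$). One passes to an affine open set $U$ on which $G$ acts freely. One then applies the isomorphism $\mathcal D(U)^G\cong\mathcal D(U/G)$ of Cannings and Holland [CH], and localizes. Schwarz [S] extends this route to birational actions. He also treats positive characteristic, deriving the corresponding isomorphism from the étaleness of $U\to U/G$ and a Poincaré–Birkhoff–Witt theorem.

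Both routes first determine a ring of invariant differential operators. Both then need a second theorem to reach the skew field, namely Faith's theorem [Fa] that $(\operatorname{Frac}R)^G=\operatorname{Frac}(R^G)$ for an Ore domain $R$.

### What is new

The proof in §2 omits both stages. We write down a copy $E$ of $F$ inside $F^G$ and prove, by a dimension count, that
$$F=LE,$$
where $LE$ is the set of finite sums of products. Since $G$ fixes $E$, averaging only affects the commutative coefficients, so $F^G=L^GE=E$.

No ring of invariant operators is computed, and no invariant element has to be written as a fraction of invariant operators beforehand. The proof uses neither the results of [LS], [CH] and [Fa] nor any result of [FS]. It involves no associated graded rings and no algebraic geometry.

The new point is this use of the identity $F=LE$; the individual devices are classical. The generators $y_i$ below are the inverse-Jacobian vector fields, familiar from the proof that Dixmier's conjecture implies the Jacobian conjecture (see [BCW]). They were used for pseudo-reflection groups in [FS, §6]. The "injective, hence surjective" argument of Step 2 is standard for skew fields. It appears, for another purpose, in the proof of [DV, Proposition 3.2].

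Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are supplements, showing that the same argument gives the two other theorems in the introduction of [FS] and works in every characteristic.

## 2. Proof of Theorem 1

We use two textbook facts about the Weyl algebra [MR, Theorems 1.3.5 and 2.1.15].

* $A$ is a Noetherian domain, so $F$ exists. Every element of $F$ has the form $ba^{-1}$ with $a,b\in A$ and $a\ne0$. Every injective homomorphism from $A$ to a skew field extends to $F$.
* $A$ is simple. (Repeated commutators with the generators turn any nonzero element into a nonzero scalar.)

**Notation.** Put $K=L^G$. Each $x_j$ is a root of $\prod_{g\in G}(t-gx_j)\in K[t]$, so $L/K$ is finite. Hence $K$ has transcendence degree $n$, and the hypothesis says that
$$K=k(u_1,\dots,u_n)$$
for some $u_1,\dots,u_n$.

Let $T=L\partial_1+\dots+L\partial_n\subset F$ be the space of rational vector fields. An element $v=\sum_j a_j\partial_j$ of $T$ acts on $L$ as the derivation
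$$v(f):=[v,f]=\sum_j a_j\frac{\partial f}{\partial x_j}.$$
In particular $a_j=v(x_j)$, so $\dim_LT=n$. The space $T$ is stable under $G$. It is closed under commutators, since $[a\partial_i,b\partial_j]=a\,\partial_i(b)\,\partial_j-b\,\partial_j(a)\,\partial_i$.

**Step 1: a copy $E$ of $F$ inside $F^G$.** Consider the $L$-linear map
$$\varepsilon:T\to L^n,\qquad v\mapsto\big(v(u_1),\dots,v(u_n)\big).$$
If $\varepsilon(v)=0$, then $v$ kills $K$. Let $P$ be the minimal polynomial of $x_j$ over $K$. Then $0=v(P(x_j))=P'(x_j)\,v(x_j)$ and $P'(x_j)\ne0$. So every $v(x_j)$ is zero, and $v=0$. Thus $\varepsilon$ is injective, and hence bijective by dimension.

Therefore $T$ has an $L$-basis $y_1,\dots,y_n$ with
$$[y_i,u_j]=\delta_{ij}.$$
For all $i,j,l$ and all $g\in G$ we have
$$[y_i,y_j](u_l)=y_i(\delta_{jl})-y_j(\delta_{il})=0,\qquad [gy_i,u_l]=g[y_i,u_l]=\delta_{il}.$$
Since $\varepsilon$ is injective, $[y_i,y_j]=0$ and $gy_i=y_i$.

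So $x_i\mapsto u_i$, $\partial_i\mapsto y_i$ defines a $k$-algebra homomorphism $A\to F^G$. It is injective because $A$ is simple, so it extends to $F$. The image of $F$ is a skew field $E\cong F$ that contains the $y_i$ and satisfies $K\subseteq E\subseteq F^G$.

**Step 2: $F=LE$.** Let $M\subseteq F$ be the set of finite sums $\sum_r f_re_r$ with $f_r\in L$ and $e_r\in E$. It is a right vector space over $E$. It is finite-dimensional, because $K\subseteq E$ and so a $K$-basis of $L$ spans it.

Clearly $LM\subseteq M$. Also $y_iM\subseteq M$, because
$$y_i\,fe=f\,(y_ie)+y_i(f)\,e\qquad(f\in L,\ e\in E).$$
Each $\partial_j$ is an $L$-linear combination of the $y_i$, so $AM\subseteq M$.

For $0\neq a\in A$, left multiplication by $a$ is an injective $E$-linear map $M\to M$. It is therefore surjective. Since $1\in M$, we get $a^{-1}\in M$, and then $ba^{-1}\in M$ for all $b\in A$. Thus $M=F$.

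**Step 3: averaging.** Let $z\in F^G$. By Step 2, $z=\sum_r f_re_r$ with $f_r\in L$ and $e_r\in E$. Since $G$ fixes $z$ and each $e_r$,
$$z=\frac1{|G|}\sum_{g\in G}gz=\sum_r\Big(\frac1{|G|}\sum_{g\in G}gf_r\Big)e_r\in KE=E.$$
Hence $F^G=E\cong F$. $\qquad\blacksquare$

**Remark 1.** The isomorphism $F\to F^G$ is explicit. With $J=(\partial u_i/\partial x_j)_{i,j}$, it is
$$x_i\mapsto u_i,\qquad \partial_i\mapsto y_i=\sum_j (J^{-1})_{ji}\,\partial_j .$$

**Remark 2.** Linearity was used only to know that $G$ acts on $F$ by $k$-algebra automorphisms preserving $L$ and $T$. This holds for every finite group of $k$-automorphisms of $L$, acting on differential operators by conjugation. So the same words prove Schwarz's extension to birational actions [S], without his assumption that $k$ is algebraically closed.

## 3. Arbitrary affine varieties

The following contains Theorems 1.2 and 1.3 of [FS].

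**Theorem 2.** *Let $X$ and $Y$ be irreducible affine varieties over a field $k$ of characteristic zero. Let a finite group $G$ act on $X$, with $X/G$ birational to $Y$. Then $\mathcal D(X)^G$ is an Ore domain, and*
$$\operatorname{Frac}\big(\mathcal D(X)^G\big)=\big(\operatorname{Frac}\mathcal D(X)\big)^G\cong\operatorname{Frac}\mathcal D(Y).$$

We need the standard description of the rings in this statement, which does not involve a group. Let $R$ be a finitely generated commutative domain over $k$, with fraction field $L$. Then the following hold ([MR, §§15.2 and 15.5], [Mu, Proposition 1.8]).

* **(D1)** $\mathcal D(L)$ is a Noetherian domain, generated as a ring by $L$ and $\operatorname{Der}_kL$.
* **(D2)** $\mathcal D(R)$ is a subring of $\mathcal D(L)$, and $\mathcal D(L)$ is its left and right localization at $R\setminus\{0\}$. In particular the two rings have the same skew field of fractions.

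*Proof.* Put $R=\mathcal O(X)$, $L=k(X)$, $K=L^G\cong k(Y)$ and $F=\operatorname{Frac}\mathcal D(L)=\operatorname{Frac}\mathcal D(X)$. Choose a transcendence basis $u_1,\dots,u_n$ of $K$ over $k$.

The extension $L/k(u_1,\dots,u_n)$ is finite and separable. So the derivations $\partial/\partial u_i$ extend uniquely to derivations $y_i$ of $L$, and these form an $L$-basis of $\operatorname{Der}_kL$. By uniqueness, as in Step 1, they commute and are $G$-invariant. They therefore preserve $K$, and their restrictions form a $K$-basis of $\operatorname{Der}_kK$.

Let $B=\sum_\alpha Ky^\alpha\subseteq\mathcal D(L)^G$ be the ring generated by $K$ and the $y_i$. Restriction $B\to\mathcal D(K)$ is surjective by (D1). To see that it is injective, take a nonzero element $\sum_\alpha c_\alpha y^\alpha$ and choose $\beta$ of least total degree with $c_\beta\ne0$. This element sends $u^\beta$ to $\beta!\,c_\beta\ne0$. Hence $B\cong\mathcal D(K)$, and $B$ generates a skew subfield
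$$E\subseteq F^G,\qquad E\cong\operatorname{Frac}\mathcal D(K)\cong\operatorname{Frac}\mathcal D(Y).$$

By (D1), $L$ and the $y_i$ generate $\mathcal D(L)$. Steps 2 and 3 therefore apply with $\mathcal D(L)$ in place of $A$, and give $F^G=E$.

Finally, write $z\in F^G=E$ as $ba^{-1}$ with $a,b\in B$. By (D2) there is a nonzero $s\in R$ with $as,bs\in\mathcal D(X)$. Replacing $s$ by $\prod_{g\in G}gs$, we may assume that $s$ is invariant. Then $z=(bs)(as)^{-1}$ is a right fraction of elements of $\mathcal D(X)^G$. Symmetrically, it is a left fraction of such elements. So $\mathcal D(X)^G$ is an Ore domain with skew field of fractions $F^G$. $\qquad\blacksquare$

## 4. Arbitrary characteristic

Over any field $k$, the Weyl algebra $A$ is a Noetherian domain with basis $x^\alpha\partial^\beta$ [MR, §§1.2–1.3]. So $F$, $L$ and $T$ can be defined as in §§1–2. In positive characteristic, Schwarz [S] proved the following for algebraically closed $k$ and groups of polynomial automorphisms.

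**Theorem 3.** *Let $k$ be any field. Let $G$ be a finite group of $k$-algebra automorphisms of $F$ preserving $L$ and $T$, for example a finite subgroup of $\mathrm{GL}_n(k)$. If $L^G$ is purely transcendental over $k$, then $F^G\cong F$. The characteristic may divide $|G|$.*

*Proof.* Section 2 used characteristic zero in three places.

*The inequality $P'(x_j)\ne0$.* This still holds, because $L/L^G$ is Galois and hence separable.

*The injectivity of $A\to F^G$.* Filter the subring $\bigoplus_\beta L\partial^\beta$ of $F$ by order. The associated graded ring is a polynomial ring over $L$ in $n$ variables, and the symbols of the $y_i$ form a basis of its linear forms. So the monomials $y^\beta$ are left linearly independent over $L$. The $u_i$ are algebraically independent over $k$. Hence the images $u^\alpha y^\beta$ of the basis elements $x^\alpha\partial^\beta$ are linearly independent over $k$.

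*The averaging.* If $g\in G$ fixes $L$ pointwise, then $g\partial_i\in T$ and $[g\partial_i,x_j]=\delta_{ij}$. So $g\partial_i=\partial_i$ for all $i$, and $g=1$. Thus $G=\operatorname{Gal}(L/K)$, and $\operatorname{Tr}=\sum_{g\in G}g$ restricts to the surjective trace map $L\to K$. Choose $c\in L$ with $\operatorname{Tr}(c)=1$. For $z\in F^G$, write $cz=\sum_r f_re_r$ by Step 2. Then
$$z=\operatorname{Tr}(cz)=\sum_r\operatorname{Tr}(f_r)\,e_r\in E.\qquad\blacksquare$$
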